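\documentclass[a4paper, reqno, 10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{maintheo}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\adj}{\dashv}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{Mixed adjunctibility via a two-state induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scheimbauer and Stempfhuber showed that the $2^n$ one-sided versions of $n$-fold
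adjunctibility in an $(\infty,N)$-category depend only on the parity of the number of
times one asks for left adjoints. We give a simpler proof. It treats a morphism together
with its adjoint, and replaces the layer-by-layer modification of adjunctibility data by
an induction with two states. Their results on ambidexterity and two-sided adjunctibility
follow in a few lines. An example built from the poset $\{0<1\}$ separates the two
parities for every $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many finiteness conditions in algebra and topology say that some morphism in a higher
category has an adjoint. The unit and counit of an adjunction are morphisms of the next
dimension, so the condition can be imposed again on these, and again on the resulting
units and counits. In $n$ rounds we choose $n$ times between left and right, and so we
obtain $2^n$ conditions on the original morphism.

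The two constant choices arise in topological field theory. The twisted, or relative,
field theories of Stolz--Teichner \cite{ST} and Freed--Teleman \cite{FT} were formalized
in the fully extended setting by Johnson-Freyd--Scheimbauer \cite{JFS}, in a lax and an
oplax version. Under the Cobordism Hypothesis, the framed $n$-dimensional ones correspond
to $1$-morphisms between $n$-dualizable objects which are $n$-times left adjunctible (lax)
or $n$-times right adjunctible (oplax). In order to compare these, Scheimbauer and
Stempfhuber \cite{SS} studied all $2^n$ conditions and reduced them to two. This reduction
has since been used for defects \cite{Stewart} and for higher Morita categories
\cite{SSS}. The purpose of this article is to give a simpler proof of it.

\section*{Overview of the categorical results}

The $n$ choices are recorded by a word $a=a_1\cdots a_n$ in the letters $L$ and $R$,
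called a dexterity function. Its parity is the parity of the number of letters $L$. Our
main goal is the following statement, which is \cite[Theorem 3.10]{SS}.

\begin{maintheo}
Let $f$ be a $k$-morphism in an $(\infty,N)$-category, and let $a,b$ be dexterity
functions of length $n\geq1$. If their parities agree, then $f$ is $a$-adjunctible
exactly when it is $b$-adjunctible. If their parities differ and $g$ is an adjoint of $f$
on the side $a_1$, then $f$ is $a$-adjunctible exactly when $g$ is $b$-adjunctible.
\end{maintheo}

The idea is to build the second assertion into the proof of the first. Let $\cE_n$ be the
class of $n$-times right adjunctible morphisms, and let $\cO_n$ be the class of their
right adjoints. Asking for a left or right adjoint whose unit and counit lie in a given
class produces a new class, and the results are
\begin{equation}\label{eq:table}
\begin{array}{c|cc}
   & \cE_n     & \cO_n     \\ \hline
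 R & \cE_{n+1} & \cO_{n+1} \\
 L & \cO_{n+1} & \cE_{n+1}
\end{array}
\end{equation}
The first column is a definition. The second column is the first with one adjunction
reversed. So $R$ preserves the two states and $L$ exchanges them, which accounts for the
parity.

The reversal of an adjunction is not new. That adjoints of a unit and counit exhibit an
adjunction in the other direction is Lurie's \cite[Remark 3.4.22]{Lurie}, with proofs in
\cite[Lemma 1.4.4]{DSPS} and \cite[Lemma 3.3]{SS}. We use the short argument found in
Heine \cite[Section 3.1]{Heine}, who points to an earlier proof by Scholze, and we read it
as an equivalence.

What we simplify is the passage from this fact to the theorem. The only previous proof we
know of, that of \cite{SS}, takes two further steps. It first modifies a set of
adjunctibility data in an arbitrary layer, distinguishing four cases and checking that the
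result fits the other layers \cite[Lemma 3.19]{SS}. It then transforms $a$ into $b$ by a
sequence of such modifications. We need neither step: the induction looks only at the
first adjunction, and it never transforms one word into another.

We also reprove the second main theorem of \cite{SS}, on ambidexterity and two-sided
adjunctibility (Theorem \ref{thm:second}). Here the tracking of compatible sets of data
and the auxiliary \cite[Lemma 3.20]{SS} become unnecessary. Finally, in \cite{SS} the two
parities are separated by examples in Morita categories for $n\leq3$, with the remark that
these generalize. We give an elementary example for all $n$ and $k$
(Proposition \ref{prop:sharp}).

\section*{Overview of the article}

Section \ref{sec:adjoints} fixes conventions. Section \ref{sec:variants} states and proves
the two theorems; the proof of the main one is Section \ref{sec:proof}.
Section \ref{sec:spans} contains the example. The textbook facts about bicategories that
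we use are proved in Appendix \ref{sec:appendix}. No result of \cite{SS} is assumed.

\section{Higher adjoints}\label{sec:adjoints}

\subsection{Adjoints in bicategories}

We write juxtaposition for composition of $1$-morphisms and for whiskering, and $\circ$
for vertical composition. Associators and unitors are left out of the notation.

\begin{defi}
An \textbf{adjunction} $(l\adj r,u,c)$ consists of $1$-morphisms $l\colon X\to Y$ and
$r\colon Y\to X$, a unit $u\colon\id_X\to rl$ and a counit $c\colon lr\to\id_Y$, such that
the two \textbf{zig-zags}
\[
 (cl)\circ(lu)\colon l\to l \qquad\text{and}\qquad (rc)\circ(ur)\colon r\to r
\]
are identities.
\end{defi}

\begin{lema}\label{lem:basic}
The following hold in bicategories.
\begin{enumerate}
\item Pseudofunctors preserve adjunctions. If $z\adj z'$ and $w\adj w'$, and $wz$ is
defined, then $wz\adj z'w'$.
\item An invertible $1$-morphism is left and right adjoint to each of its inverses.
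\item For adjunctions $(l\adj r,u,c)$ and $(l\adj r',u',c')$ there is an invertible
$\theta\colon r\to r'$ with $u'=(\theta l)\circ u$ and $c=c'\circ(l\theta)$. The mirror
statement holds for two adjunctions with the same right adjoint.
\end{enumerate}
\end{lema}

\subsection{Adjoints in higher categories}

Fix an $(\infty,N)$-category $\cC$, modelled as a complete $N$-fold Segal space. It has
$k$-morphisms for all $k\geq1$, those with $k>N$ being invertible. An \textbf{adjunction}
$(l\adj r,u,c)$ of $k$-morphisms is defined as above, except that $u$ and $c$ are
$(k+1)$-morphisms and the zig-zags need only be isomorphic to identities. Equivalently, it
is an adjunction in the appropriate homotopy bicategory, with representatives chosen for
the unit and counit.

\begin{defi}
Let $\cS$ be a class of morphisms of $\cC$, of any dimensions. We write $l\adj_{\cS}r$ if
there is an adjunction $(l\adj r,u,c)$ with $u,c\in\cS$, and we put
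\[
 R\cS=\{\,l : l\adj_{\cS}r\text{ for some }r\,\},\qquad
 L\cS=\{\,r : l\adj_{\cS}r\text{ for some }l\,\}.
\]
The class of all morphisms is denoted by $\cM$.
\end{defi}

Thus members of $R\cS$ have right adjoints, and members of $L\cS$ have left adjoints.

We record the familiar fact that the choice of adjunction is immaterial; compare
\cite[Lemma 4.1.5]{Araujo} and \cite[Proposition 2.15]{SS}. It is not needed for the first
part of the main theorem. The $k$-morphisms, with varying source and target, form a space.
Call a class \textbf{replete} if it is a union of path components of these spaces. By
completeness, an invertible morphism is joined to an identity by a path fixing its source,
and by one fixing its target. So a replete class is closed under isomorphism and under
composition with invertible morphisms.

\begin{lema}\label{lem:choice}
If $\cS$ is replete, then so are $R\cS$ and $L\cS$, and every adjunction $(l\adj r,u,c)$
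satisfies
\[
 l\in R\cS \quad\Longleftrightarrow\quad u,c\in\cS \quad\Longleftrightarrow\quad r\in L\cS.
\]
\end{lema}

\begin{proof}
Quadruples $(l,r,u,c)$ with the appropriate sources and targets form a space fibred over
the space of all $l$. A path starting at $l$ therefore lifts to a path of quadruples,
along which the zig-zag identities and the condition $u,c\in\cS$ persist. Hence $R\cS$ is
replete. If $u,c\in\cS$, then $l\in R\cS$ by definition. Conversely, suppose
$(l\adj r',u',c')$ is an adjunction with $u',c'\in\cS$. By Lemma \ref{lem:basic}(3), $u$
and $c$ are isomorphic to composites of $u'$ and $c'$ with invertible morphisms, so they
lie in $\cS$. The statements about $L\cS$ are symmetric.
\end{proof}

\section{Variants of adjunctibility}\label{sec:variants}

\subsection{Mixed and two-sided adjunctibility}

\begin{defi}\label{def:mixed}
A \textbf{dexterity function} of length $n$ is a word $a=a_1\cdots a_n$ in $L$ and $R$. It
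is \textbf{even} or \textbf{odd} according to the number of letters $L$. The class $\cP_a$
of \textbf{$a$-adjunctible} morphisms is given by
\[
 \cP_\emptyset=\cM,\qquad \cP_{Rw}=R\cP_w,\qquad \cP_{Lw}=L\cP_w .
\]
For $a=L^n$ and $a=R^n$ one says \textbf{$n$-times left} and \textbf{$n$-times right
adjunctible}.
\end{defi}

This is \cite[Definition 3.5]{SS} in recursive form, as in \cite{Stewart}. Indeed, a set
of $a$-adjunctibility data for $f$ in the sense of \cite{SS} consists of an adjunction for
$f$ on the side $a_1$, together with sets of $a_2\cdots a_n$-adjunctibility data for its
unit and its counit. Each $\cP_a$ is replete, by Lemma \ref{lem:choice}.

\begin{theo}\label{thm:main}
Let $a,b$ be dexterity functions of length $n\geq1$, and let $f$ be a $k$-morphism of
$\cC$.
\begin{enumerate}
\item If $a$ and $b$ have the same parity, then $f$ is $a$-adjunctible if and only if it
is $b$-adjunctible.
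\item Suppose that $a$ and $b$ have opposite parity. Let $g$ be a left adjoint of $f$ if
$a_1=L$, and a right adjoint of $f$ if $a_1=R$. Then $f$ is $a$-adjunctible if and only if
$g$ is $b$-adjunctible.
\end{enumerate}
\end{theo}

The case $a=R^n$, $b=L^n$ is the comparison of oplax and lax field theories that motivated
\cite{SS}.

\begin{coro}
For even $n$, the $n$-times left and the $n$-times right adjunctible morphisms coincide.
For odd $n$, the former are the right adjoints of the latter.
\end{coro}

The second theorem, which is \cite[Theorem 3.14]{SS}, concerns adjoints on both sides.

\begin{defi}
Every morphism is $0$-adjunctible, and ambidextrous $0$-adjunctible. For $n\geq1$, a
morphism $f$ is \textbf{$n$-adjunctible} if there are adjunctions $g\adj f$ and $f\adj h$
whose units and counits are $(n-1)$-adjunctible. It is \textbf{ambidextrous
$n$-adjunctible} if there are such adjunctions with $g\cong h$ whose units and counits are
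ambidextrous $(n-1)$-adjunctible.
\end{defi}

\begin{theo}\label{thm:second}
Let $a$ be a dexterity function of length $n\geq1$, and let $f$ be $a$-adjunctible.
\begin{enumerate}
\item The morphism $f$ is ambidextrous $(n-1)$-adjunctible.
\item If $f$ is also $b$-adjunctible for some $b$ of length $n$ and of the opposite
parity, then $f$ is $n$-adjunctible.
\end{enumerate}
\end{theo}

\subsection{Reducing to two conditions}\label{sec:proof}

We begin with Lurie's reversal of an adjunction, in a symmetric form.

\begin{lema}\label{lem:reverse}
For any class $\cS$ and any $k$-morphisms $l\colon X\to Y$ and $r\colon Y\to X$,
\[
 l\adj_{R\cS}r \quad\Longleftrightarrow\quad r\adj_{L\cS}l .
\]
\end{lema}

\begin{proof}
Each side asserts that there are $(k+1)$-morphisms
\[
 u\colon\id_X\rightleftarrows rl:\!u',\qquad c\colon lr\rightleftarrows\id_Y:\!c',
 \qquad\text{with}\quad u\adj_{\cS}u',\quad c\adj_{\cS}c',
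\]
subject to one more condition. On the left, $(l\adj r,u,c)$ is to be an adjunction. On the
right, $(r\adj l,c',u')$ is to be one. Whiskering is a functor and adjunctions compose, so
in the homotopy bicategories of $\Hom(X,Y)$ and $\Hom(Y,X)$ we have
\[
 (cl)\circ(lu)\ \adj\ (lu')\circ(c'l),\qquad (rc)\circ(ur)\ \adj\ (u'r)\circ(rc').
\]
(Each suppressed associator or unitor on the left is adjoint to its inverse on the right.)
The left adjoints here are the zig-zags of $(u,c)$, and the right adjoints are the
zig-zags of $(c',u')$. By uniqueness of adjoints, one of two adjoint endomorphisms is
isomorphic to the identity if and only if the other is. So the two conditions are
equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\cE_0=\cM$, and for $n\geq0$ put
\[
 \cE_{n+1}=R\cE_n,\qquad \cO_{n+1}=L\cE_n .
\]
For $n\geq1$, Lemma \ref{lem:reverse} with $\cS=\cE_{n-1}$ reads
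\begin{equation}\label{eq:key}
 l\adj_{\cE_n}r \quad\Longleftrightarrow\quad r\adj_{\cO_n}l .
\end{equation}
Collecting all $l$ that occur in \eqref{eq:key} gives $\cE_{n+1}=L\cO_n$, and collecting
all $r$ gives $\cO_{n+1}=R\cO_n$. This proves the table \eqref{eq:table}. Now $\cP_R=\cE_1$
and $\cP_L=\cO_1$. Putting $R$ in front of a word changes neither its parity nor the state
$\cE$ or $\cO$, while putting $L$ in front changes both. By induction on $n$,
\begin{equation}\label{eq:classes}
 \cP_a=\cE_n\ \text{ for even $a$},\qquad \cP_a=\cO_n\ \text{ for odd $a$}.
\end{equation}
This proves (1).

For (2), write $a=a_1w$ and let $a'$ be $a$ with its first letter changed.
Lemma \ref{lem:choice}, applied to $\cS=\cP_w$ and an adjunction between $f$ and $g$, says
that $f\in\cP_a$ if and only if $g\in\cP_{a'}$. Since $a'$ has the parity of $b$, we have
$\cP_{a'}=\cP_b$.
\end{proof}

\subsection{Adjoints on both sides}

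\begin{proof}[Proof of Theorem \ref{thm:second}]
(1) By \eqref{eq:classes} we must show that all members of $\cE_n\cup\cO_n$ are
ambidextrous $(n-1)$-adjunctible. For $n=1$ there is nothing to prove. Assume the claim
for $n$. A member of $\cE_{n+1}\cup\cO_{n+1}$ is one of the two terms of a relation
$l\adj_{\cE_n}r$, and \eqref{eq:key} gives $r\adj_{\cO_n}l$ as well. The units and counits
of these two adjunctions lie in $\cE_n\cup\cO_n$, so they are ambidextrous
$(n-1)$-adjunctible. Hence $l$ and $r$ are ambidextrous $n$-adjunctible.

(2) By Theorem \ref{thm:main}(1), $f$ lies in $\cP_v$ for every word $v$ of length $n$. We
show by induction that any such morphism is $n$-adjunctible, the case $n=0$ being trivial.
Choose one left and one right adjunction for $f$. For every $w$ of length $n-1$ we have
$f\in L\cP_w\cap R\cP_w$, so the chosen units and counits lie in $\cP_w$ by
Lemma \ref{lem:choice}. By induction they are $(n-1)$-adjunctible.
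\end{proof}

\section{Adjunctibility in categories of spans}\label{sec:spans}

We now show that no further reduction is possible. The example is the special case, for
the poset $\{0<1\}$, of the higher categories of iterated spans of Haugseng
\cite{Haugseng} and Stefanich \cite{Stefanich}. In this case the category is strict, and
we construct it directly.

For $m\geq1$ let $\cK_m$ be the following strict $(m+1)$-category. Each cell $x$ of
dimension at most $m$ carries a label $|x|\in\{0,1\}$.
\begin{itemize}
\item There are two objects, labelled $0$ and $1$, which count as parallel.
\item For $1\leq j\leq m$ and parallel $(j-1)$-cells $x,y$, there is one $j$-morphism
$x\to y$ for each label $t\leq\min(|x|,|y|)$.
\item For parallel $m$-morphisms $x,y$, there is one $(m+1)$-morphism $x\to y$ if
$|x|\leq|y|$, and none otherwise.
\end{itemize}
In dimensions at most $m$, the label of $\id_x$ is $|x|$, and the label of a composite in
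any direction is the minimum of the labels of its factors. Sources and targets of
identities and composites are as the axioms prescribe. The required cells exist because
$\min$ is monotone and $\leq$ is transitive.

A morphism is determined by its source, its target and its label, if it has one. So the
axioms can be checked on labels, by induction on the dimension. They hold because $\min$ is
associative and commutative, and because the label of a morphism is at most the labels of
its iterated sources and targets.

If $f\colon x\to y$ is invertible, then $|x|=|y|$, and this is also the label of $f$ if it
has one. Hence $x=y$ and $f=\id_x$. Thus $\cK_m$ is gaunt, and so it is an
$(\infty,m+1)$-category with discrete spaces of morphisms \cite{BSP}.

\begin{prop}\label{prop:sharp}
Let $k,n\geq1$ and $m=k+n-1$. Then $\cK_m$ has a $k$-morphism which lies in $\cE_n$ but
not in $\cO_n$, and one which lies in $\cO_n$ but not in $\cE_n$.
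\end{prop}

\begin{proof}
For $0\leq j\leq m$ let $1_j$ be the $j$-fold identity of the object $1$, and let $0_j$ be
the parallel cell with label $0$. For $1\leq j\leq m+1$ there is a unique morphism
$f_j\colon0_{j-1}\to1_{j-1}$. In the other direction there is a unique morphism $g_j$ for
$j\leq m$, and none for $j=m+1$.

Let $j\leq m$. Then $g_jf_j=\id_{0_{j-1}}$ and $f_jg_j=0_j$, while $\id_{1_{j-1}}=1_j$. A
cell with label $0$ has no endomorphism except its identity. Therefore
$(f_j\adj g_j,\id,f_{j+1})$ is an adjunction, and it is the only one with left adjoint
$f_j$. Identities lie in every $\cP_w$, so
\[
 f_j\in\cP_{Rw}\quad\Longleftrightarrow\quad f_{j+1}\in\cP_w .
\]
Applying this $n$ times gives $f_k\in\cP_{R^n}=\cE_n$. Applying it $n-1$ times shows that
$f_k$ lies in $\cP_{R^{n-1}L}=\cO_n$ only if $f_m$ has a left adjoint. That adjoint would
be $g_m$, and the unit would be a morphism $1_m\to0_m$, which does not exist. So
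$f_k\notin\cO_n$.

The right adjoint $g_k$ of $f_k$ lies in $\cO_n$. If it lay in $\cE_n$, then its right
adjoint, which can only be $f_k$, would lie in $\cO_n$.
\end{proof}

\begin{rema}
The proposition separates the two parities for $k$-morphisms whenever $N\geq k+n$. For
$N<k+n$ they coincide. In that case the last letter of a dexterity function concerns
morphisms of dimension at least $N$, and these have an adjoint, on either side, exactly
when they are invertible.
\end{rema}

\appendix

\section{Basic facts about adjunctions}\label{sec:appendix}

The following arguments are standard; see for instance \cite[Section 6.1]{Kerodon}.

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(1) A pseudofunctor carries zig-zags to zig-zags. Given $(z\adj z',u,c)$ and
$(w\adj w',v,d)$, take the unit $(z'vz)\circ u$ and the counit $d\circ(wcw')$. By the
interchange law, each of their zig-zags is the composite of a whiskered zig-zag of $(u,c)$
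and a whiskered zig-zag of $(v,d)$.

(2) Choose invertible $u\colon\id\to rl$ and $c_0\colon lr\to\id$. Put
$\zeta=(rc_0)\circ(ur)$ and $c=c_0\circ(l\zeta^{-1})$. Then $(rc)\circ(ur)=\id_r$. The
other zig-zag $e=(cl)\circ(lu)$ is invertible, and interchange gives
\[
 e\circ e=(cl)\circ\bigl(l\,((rc)\circ(ur))\,l\bigr)\circ(lu)=e .
\]
Hence $e=\id_l$ and $l\adj r$. Exchanging $l$ and $r$ gives $r\adj l$.

(3) Put $\theta=(r'c)\circ(u'r)$. By interchange,
\[
 (\theta l)\circ u=(r'cl)\circ(r'lu)\circ u'=u',\qquad
 c'\circ(l\theta)=c\circ(c'lr)\circ(lu'r)=c .
\]
Symmetrically there is $\theta'\colon r'\to r$ with $(\theta'l)\circ u'=u$. An endomorphism
$\varphi$ of $r$ is determined by $(\varphi l)\circ u$, since
$\varphi=(rc)\circ\bigl(((\varphi l)\circ u)\,r\bigr)$. Thus $\theta'\circ\theta=\id_r$,
and likewise $\theta\circ\theta'=\id_{r'}$. The mirror statement follows by reversing
$1$-morphisms.
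\end{proof}

\end{document}
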